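# Correlation Clustering via Forests of Open Wedges: A Tight Integral Lower Bound and New Rounding Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

The simplest lower bound for cluster deletion is a set of edge-disjoint open wedges. It is the bound behind Veldt's match-flip-pivot algorithms, and it was known to be within a factor 4, later 3, of the optimum. We determine its exact strength: every graph with at most $\nu$ edge-disjoint open wedges can be turned into a disjoint union of cliques by deleting at most $2\nu$ edges. The constant is best possible, and the clustering and the packing can be found by a deterministic combinatorial algorithm. The proof shows that the recursive splitting procedure of Cao and Xu generates a random forest in the Gallai graph, and that half the mean of this forest lies in Edmonds' matching polytope.

The argument also allows edge insertions. For cluster editing, it rounds every half-integral solution of the open-wedge linear program with the optimal factor 2. For arbitrary non-edge weights of at least one, it rounds every solution with factor $5/2$.

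## 1 Introduction

In correlation clustering, one partitions a set of objects so as to contradict as few pairwise similarity judgments as possible (Bansal et al., 2004). Two special cases are naturally stated for an unsigned graph (Shamir et al., 2004). *Cluster editing* asks for the fewest edge insertions and deletions that leave a disjoint union of cliques. *Cluster deletion* permits only deletions.

The obstruction in both problems is the open wedge, an induced path on three nodes. A family of disjoint open wedges therefore gives a lower bound that can be checked by inspection. Veldt (2022) built scalable algorithms around such families by relating them to strong triadic closure, and asked how far their guarantees can be improved.

*Packing algorithms.* Let $\nu$ be the largest number of edge-disjoint open wedges. Veldt's algorithm for cluster deletion removes at most $4\nu$ edges, and Balmaseda et al. (2024) improved this to $3\nu$. To our knowledge no better bound in terms of $\nu$ was known, while stars show that the constant is at least 2.

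*Algorithms with fractional lower bounds.* A 2-approximation for cluster deletion follows from rounding the canonical linear program (Veldt et al., 2018). Cao and Xu (2026b) recently obtained the same factor with a randomized linear-time procedure called Repulsion. Under the Unique Games Conjecture no smaller constant is achievable (Cao & Xu, 2026a; Azizeddin et al., 2026; Adriaens, 2026).

These results do not settle the strength of wedge packings. On a disjoint union of claws, both the canonical and the open-wedge linear programs have value $3\nu/2$. A factor 2 relative to either program then gives only $3\nu$.

**The present work: integral packings from random forests.** Whenever Repulsion cuts an edge, an open wedge witnesses the cut. We observe that the witnesses always form a forest in the Gallai graph, and that every vertex of this forest has expected degree at most two. After scaling by one half, these two facts become the odd-set and degree inequalities of the matching polytope. We obtain the following results.

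- The cluster deletion optimum lies between $\nu$ and $2\nu$, and the factor 2 is tight. A deterministic combinatorial algorithm returns a clustering together with a packing of at least half its cost.
- Every strong triadic closure labeling with weak edges $E_W$ and added edges $E'$ yields a clustering with at most $2|E_W|+|E'|$ mistakes. Thus insertions are rounded without loss.
- For cluster editing, the open-wedge linear program can be rounded with factor 2 on two classes of solutions, each containing all half-integral solutions.
- For arbitrary non-edge weights in $[1,\infty]$, every solution of that linear program can be rounded with factor $5/2$.

The answer is complete for cluster deletion and only partial for cluster editing. We do not prove factor 2 for all solutions of the editing relaxation. We also do not improve the best approximation ratio for cluster editing, which is slightly below $4/3$ and uses much stronger relaxations (Azizeddin & Kipouridis, 2026).

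## 2 Preliminaries and Related Work

Let $G=(V,E)$ be a finite simple graph, and let $\bar E$ be its set of non-adjacent pairs of distinct nodes. We write $\operatorname{match}(\Gamma)$ for the size of a maximum matching in a graph $\Gamma$.

**Open wedges.** An *open wedge* with center $u$ and endpoints $t,v$ consists of two edges $tu,uv\in E$ with $tv\in\bar E$. We call $tv$ its *missing pair*.

### 2.1 Clustering Objectives

Give every non-edge $f\in\bar E$ a weight $w_f\in[1,\infty]$, and write $w(F)=\sum_{f\in F}w_f$. The *cost* of a partition of $V$ is the number of edges between clusters plus the total weight of the non-edges inside clusters. This objective includes three standard problems.

- **Cluster editing** is the case $w\equiv1$. Its optimum is denoted $\mathit{OPT}^{CE}$.
- **Cluster deletion** is the case $w\equiv\infty$. Its optimum is denoted $\mathit{OPT}^{CD}$.
- **LambdaCC** with $\lambda\in[1/2,1)$ is, after scaling, the case $w\equiv\lambda/(1-\lambda)$ (Veldt et al., 2018).

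### 2.2 Labelings, Packings, and Relaxations

The *Gallai graph* of $G$ has vertex set $E$, and two of its vertices are adjacent when they form an open wedge. More generally, for $F\subseteq\bar E$, let $\Gamma_F$ have vertex set $E$ and one edge for each open wedge whose missing pair is not in $F$. The Gallai graph is $\Gamma_\emptyset$.

We use two packing numbers.

- $\nu(G)=\operatorname{match}(\Gamma_\emptyset)$ is the largest number of edge-disjoint open wedges.
- $\nu^+(G)$ is the largest number of open wedges that pairwise share neither an edge nor a missing pair.

Every clustering makes a mistake on one of the three pairs of each open wedge. Hence $\nu\le \mathit{OPT}^{CD}$ and $\nu^+\le \mathit{OPT}^{CE}$.

An *STC+ labeling* is a pair $(E',E_W)$ with $E'\subseteq\bar E$ and $E_W\subseteq E$ such that every open wedge has an edge in $E_W$ or its missing pair in $E'$ (Sintos & Tsaparas, 2014). The weighted relaxation of this labeling problem is the *open-wedge linear program*:

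$$
\begin{array}{ll}
\min & \operatorname{val}(z)=\sum_{e\in E}z_e+\sum_{f\in\bar E}w_fz_f\\[2pt]
\text{s.t.} & z_{tu}+z_{uv}+z_{tv}\ge1\quad\text{for every open wedge on } t,u,v,\\[2pt]
&0\le z\le 1 .
\end{array}
\tag{1}
$$

When $w_f=\infty$, we fix $z_f=0$ and omit that term from the objective. The mistake indicators of a finite-cost clustering are feasible, so (1) bounds the optimal cost from below.

### 2.3 Known Rounding Results

For cluster editing, Veldt (2022) converts an STC+ labeling into a clustering of cost at most $2(|E_W|+|E'|)$, and rounds (1) with factor 4. Adriaens and Tatti (2026) lowered the first factor to $3/2$. Their result gives $\mathit{OPT}^{CE}\le\frac92\nu^+$, because the pairs of a maximal packing form a labeling.

Cao, Huang and Su (2024) obtain a $(2.4+\varepsilon)$-approximation for cluster editing from the open-wedge constraints. The canonical relaxation, which has all triangle inequalities, can be rounded with factor 2.06 (Chawla et al., 2015). For LambdaCC with $\lambda\ge1/2$, the linear programming algorithms of Veldt et al. (2018) and Bengali and Veldt (2023) have factor 3 or more.

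## 3 Algorithms from Integral Packings

### 3.1 The Splitting Primitive

Algorithm 1 is the Repulsion procedure of Cao and Xu (2026b). Like Pivot (Ailon et al., 2008), it separates the closed neighborhood of a node from the other nodes. Unlike Pivot, it then continues on both sides.

> **Algorithm 1.** Repulsion$(H)$
>
> **Input:** A graph $H$ on node set $V$.
> **Output:** A partition of $V$ into cliques of $H$.
>
> 1. Start with the single block $V$.
> 2. While some block is not a clique of $H$:
>    - Select such a block $X$ by any fixed rule.
>    - Choose a pivot $t$ uniformly among the nodes of $X$ that have a non-neighbor in $X\setminus\{t\}$.
>    - Replace $X$ by $A_t=N_H[t]\cap X$ and $B_t=X\setminus A_t$.

Both new blocks are nonempty, so there are fewer than $|V|$ splits.

Suppose pivot $t$ cuts an edge $uv$ of $H$, with $u\in A_t$ and $v\in B_t$. Then $tv$ is not an edge, so $u\ne t$, and $tu,uv$ form an open wedge of $H$. We call this wedge the *witness* of $uv$, and we call $tu$ the *parent* of $uv$.

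**Lemma 3.1.** *Run Algorithm 1 on any graph $H$.*

1. *In every run, distinct cut edges have distinct witnesses, and the witnesses form a forest in the Gallai graph of $H$.*
2. *For all edges $e,f$ of $H$, the probability that $f$ is the parent of $e$ equals the probability that $e$ is the parent of $f$.*

Part 2 is the usual symmetry between pivots. It goes back to Ailon et al. (2008), and Cao and Xu (2026b) use it when they group their potential by induced paths. Part 1 is the additional fact that gives integrality.

### 3.2 The Main Theorem

**Theorem 3.2.** *Let $F\subseteq\bar E$ have finite weight. Running Algorithm 1 on $(V,E\cup F)$ gives a clustering of $G$ with expected cost at most*

$$
2\operatorname{match}(\Gamma_F)+w(F). \tag{2}
$$

*There is also a deterministic, combinatorial, polynomial-time choice of pivots whose cost is at most (2).*

Appendix A proves the randomized statement. Its main step halves a point satisfying forest and degree constraints to obtain a point of the matching polytope. This is in the spirit of Wolsey's (1980) analysis of Christofides' algorithm. Appendix B gives the deterministic rule and, with it, a second proof that a clustering of cost at most (2) exists.

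### 3.3 A Tight Bound for Cluster Deletion

> **Algorithm 2.** MatchSplitCD$(G)$
>
> **Input:** A graph $G$.
> **Output:** A partition into cliques and a family of edge-disjoint open wedges.
>
> 1. *Match:* Compute a maximum matching $\mathcal M$ and a Tutte–Berge set in the Gallai graph.
> 2. *Split:* Run Algorithm 1 on $G$ with the deterministic pivots of Appendix B.
> 3. Return the partition and $\mathcal M$.

**Theorem 3.3.** *Algorithm 2 deletes at most $2|\mathcal M|$ edges. In particular, every graph satisfies*

$$
\nu(G)\le \mathit{OPT}^{CD}\le2\nu(G).
$$

*For every $k\ge1$ there is a connected graph with $\nu=k$ and $\mathit{OPT}^{CD}=2k$.*

The ratio between the returned solution and the returned certificate is therefore at most 2 on every input.

With $F=\emptyset$, Theorem 3.2 also strengthens the guarantee for the unmodified algorithm of Cao and Xu. That algorithm computes no matching, yet it deletes at most $2\nu(G)$ edges in expectation.

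### 3.4 Consequences for Cluster Editing

**Corollary 3.4.** *Given an STC+ labeling $(E',E_W)$, one can deterministically find, in polynomial time, a clustering of cost at most $2|E_W|+w(E')$. In particular, $\mathit{OPT}^{CE}$ is at most the number of node pairs at distance exactly two in $G$.*

For unit weights, this improves on Veldt's bound whenever $E'\neq\emptyset$. It improves on the bound of Adriaens and Tatti whenever $|E'|>|E_W|$.

Choosing $F$ by the hypergraph version of Hall's theorem gives the next bound. It is an existence statement, and we do not claim that it is tight.

**Corollary 3.5.** *Every graph satisfies $\mathit{OPT}^{CE}\le4\nu^+(G)$.*

## 4 Linear Programming Algorithms

Theorem 3.2 reduces rounding to the choice of $F$. We try every threshold on the non-edge variables.

> **Algorithm 3.** Rounding the open-wedge linear program
>
> **Input:** A graph $G$, weights $w$, and a feasible solution $z$ of (1).
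> **Output:** A clustering of $G$.
>
> 1. For each $\tau\in\{0\}\cup\{z_f:f\in\bar E\}$, set $F_\tau=\{f\in\bar E:z_f>\tau\}$.
> 2. Let $F$ minimize $2\operatorname{match}(\Gamma_{F})+w(F)$ among these sets.
> 3. Run the deterministic algorithm of Theorem 3.2 with $F$.

**Theorem 4.1.** *Algorithm 3 returns a clustering of cost at most $2\operatorname{val}(z)$ if either of the following holds:*

1. *no non-edge $f$ has $0<z_f<1/2$;*
2. *no edge $e$ has $1/2<z_e<1$.*

*The factor 2 cannot be lowered, even for cluster editing and half-integral $z$.*

**Theorem 4.2.** *For every feasible $z$ and all non-edge weights in $[1,\infty]$, Algorithm 3 returns a clustering of cost at most $\frac52\operatorname{val}(z)$.*

Veldt (2022) asked whether open-wedge lower bounds extend to weighted objectives. Theorem 4.2 gives a single guarantee for LambdaCC with any $\lambda\ge1/2$, for cannot-link constraints, and for nonuniform non-edge weights. For unit weights, the guarantee of Cao, Huang and Su (2024) remains better.

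## 5 Discussion and Open Questions

Theorem 3.3 shows that, in the worst case, integral wedge packings certify cluster deletion solutions as well as the canonical linear program does. Three questions remain.

First, is the integrality gap of (1) exactly 2 for cluster editing? By Theorem 4.1, every optimal solution of a counterexample would need both an edge value in $(1/2,1)$ and a non-edge value in $(0,1/2)$.

Second, what is the least $c$ such that $\mathit{OPT}^{CE}\le c\,\nu^+$ for all graphs? Stars and Corollary 3.5 give $2\le c\le4$. The obstacle for our method is that packings for cluster editing are matchings in a 3-uniform hypergraph, where Edmonds' description does not apply.

Third, Repulsion runs in linear time, but Algorithm 2 builds the whole Gallai graph. Can a packing that certifies a factor $2+\varepsilon$ be found in time nearly linear in $|E|$?

## A Proofs of the Approximation Guarantees

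### A.1 Proof of Lemma 3.1

*Part 1.* Draw an arc from each cut edge to its parent. When an edge is cut, its parent lies inside $A_t$. The parent is therefore cut strictly later or never, so the arcs contain no directed cycle. In particular, no two edges are parents of each other, and distinct cut edges have distinct witnesses.

Each vertex of the Gallai graph has at most one outgoing arc. Suppose the witnesses contained an undirected cycle. Its $k$ arcs would have distinct tails among its $k$ vertices, so each vertex would have exactly one outgoing arc on the cycle. The cycle would then be directed, a contradiction.

*Part 2.* Both probabilities vanish unless $e$ and $f$ form an open wedge. So let $e=uv$ and $f=tu$, where $tv$ is not an edge of $H$.

The edge $f$ is the parent of $e$ exactly when, at some step, the selected block contains $t,u,v$ and the pivot is $t$. Likewise, $e$ is the parent of $f$ exactly when the selected block contains $t,u,v$ and the pivot is $v$. Either event separates $t$ from $v$, so it happens at no more than one step.

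Condition on any history in which the selected block contains $t,u,v$. Both $t$ and $v$ are eligible pivots, since they are non-adjacent, and they are equally likely to be chosen. Summing over steps and histories proves the claim. $\square$

### A.2 Proof of Theorem 3.2 (randomized statement)

We use the matching polytope theorem (Edmonds, 1965a). It states that a nonnegative vector $x$ on the edges of a graph is a convex combination of incidence vectors of matchings if and only if:

- the entries at each vertex sum to at most 1;
- for every vertex set $C$ of odd size, the entries inside $C$ sum to at most $(|C|-1)/2$.

Let $H=(V,E\cup F)$. For edges $e,f$ of $H$, let $p(e,f)$ be the probability that $f$ is the parent of $e$, and let $q(e)$ be the probability that $e$ is cut. A cut edge has exactly one parent. Together with Lemma 3.1, this gives

$$
\sum_{f\in E\cup F}p(e,f)=q(e),\qquad p(e,f)=p(f,e). \tag{3}
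$$

The edges of $\Gamma_F$ are exactly the open wedges of $H$ with both edges in $E$. For each such wedge $\{e,f\}$, define $x_{\{e,f\}}=p(e,f)$. By (3) this is well defined. The probability that the wedge is a witness is $2x_{\{e,f\}}$.

*Checking the degree constraints.* For $e\in E$, the entries of $x$ at $e$ sum to at most $q(e)\le1$.

*Checking the odd-set constraints.* Let $C\subseteq E$ be nonempty. In every run, the witnesses with both edges in $C$ form a forest on $C$, so there are at most $|C|-1$ of them. Taking expectations,

$$
2\sum_{\{e,f\}\subseteq C}x_{\{e,f\}}\le|C|-1 .
$$

Thus $x$ is a convex combination of matchings of $\Gamma_F$, and its entries sum to at most $\operatorname{match}(\Gamma_F)$.

*Bounding the cost.* By (3), the expected number of cut edges of $E$ is

$$
\sum_{e\in E}\sum_{f\in E}p(e,f)+\sum_{f\in F}\sum_{e\in E}p(f,e)
\le 2\operatorname{match}(\Gamma_F)+\sum_{f\in F}q(f).
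$$

Every final cluster is a clique of $H$. The non-edges of $G$ inside clusters are therefore exactly the uncut members of $F$. The expected total cost is at most

$$
2\operatorname{match}(\Gamma_F)+\sum_{f\in F}\bigl(q(f)+w_f(1-q(f))\bigr).
$$

Since $w_f\ge1$, each summand is at most $w_f$. $\square$

### A.3 Proof of Theorem 3.3

Apply the deterministic part of Theorem 3.2 with $F=\emptyset$. The output consists of cliques of $G$ and cuts at most $2\nu(G)=2|\mathcal M|$ edges. The lower bound was noted in Section 2.2.

For tightness, take the star with $2k+1$ leaves. Its Gallai graph is complete on $2k+1$ vertices, so $\nu=k$. A partition into cliques can keep one edge and no more, so $\mathit{OPT}^{CD}=2k$. $\square$

### A.4 Proof of Corollary 3.4

We may assume that $w(E')$ is finite. The set $E_W$ is a vertex cover of $\Gamma_{E'}$, so $\operatorname{match}(\Gamma_{E'})\le|E_W|$. Apply Theorem 3.2 with $F=E'$.

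For the last statement, take $E_W=\emptyset$ and let $E'$ consist of all pairs at distance two. $\square$

### A.5 Proof of Corollary 3.5

For a matching $M$ in a graph $\Gamma$, consider the least number of edges of $\Gamma$ whose endpoints together meet every edge of $M$. The *matching width* $\operatorname{mw}(\Gamma)$ is the maximum of this number over all $M$. One edge meets at most two edges of a matching, so $\operatorname{match}(\Gamma)\le2\operatorname{mw}(\Gamma)$.

We use the theorem of Aharoni and Haxell (2000) in the deficiency form of Aharoni (2001):

> Let $(\mathcal E_i)_{i\in I}$ be a finite family of edge sets, and let $d\ge0$ be an integer. If $\operatorname{mw}\bigl(\bigcup_{i\in J}\mathcal E_i\bigr)\ge|J|-d$ for every $J\subseteq I$, then one can choose pairwise disjoint edges, one from each of $|I|-d$ members of the family.

Take $I=\bar E$, and let $\mathcal E_i$ consist of the edges of the Gallai graph whose missing pair is $i$. Pairwise disjoint edges from distinct members correspond to a packing counted by $\nu^+$.

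If $|I|\le\nu^+$, then Theorem 3.2 with $F=I$ gives cost at most $\nu^+$. Otherwise put $d=|I|-\nu^+-1\ge0$. No packing has size $\nu^++1$, so some $J\subseteq I$ violates the hypothesis. For $F=I\setminus J$, this means

$$
\operatorname{mw}(\Gamma_F)\le|J|-d-1=\nu^+-|F|.
$$

Theorem 3.2 now gives $\mathit{OPT}^{CE}\le4(\nu^+-|F|)+|F|\le4\nu^+$. $\square$

### A.6 Proof of Theorem 4.1

Call $\varphi:E\to\mathbb R_{\ge0}$ *valid for $F$* if $\varphi(e)+\varphi(e')\ge2$ for every edge $\{e,e'\}$ of $\Gamma_F$. Summing over a maximum matching shows that a valid $\varphi$ satisfies

$$
2\operatorname{match}(\Gamma_F)+w(F)\le\sum_{e\in E}\varphi(e)+w(F). \tag{4}
$$

Algorithm 3 examines every set of the form $F_\tau$ with $\tau\ge0$, and none of these contains a pair of infinite weight. It therefore suffices to give a possibly random threshold and a valid $\varphi$ for which the right side of (4) has small expectation.

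*Case 1.* Take $F=F_0$ and $\varphi(e)=2z_e$. A missing pair outside $F$ has value zero, so the constraints of (1) make $\varphi$ valid. Every $f\in F$ has $z_f\ge1/2$, so $w_f\le2w_fz_f$. The right side of (4) is at most $2\operatorname{val}(z)$.

*Case 2.* Draw $\theta$ uniformly from $(0,1/2)$. Take $F=F_{1/2-\theta}$ and

$$
\varphi(e)=\begin{cases}0&\text{if }z_e<\theta,\\ 1&\text{if }\theta\le z_e\le1/2,\\ 2&\text{if }z_e=1.\end{cases}
$$

Every edge $\{e,e'\}$ of $\Gamma_F$ satisfies $z_e+z_{e'}\ge1/2+\theta$. If $\varphi(e)=0$, then $z_{e'}>1/2$, so $z_{e'}=1$ and $\varphi(e')=2$. If neither value of $\varphi$ is zero, their sum is again at least 2. Hence $\varphi$ is valid.

Moreover, $\mathbb E\,\varphi(e)=2z_e$ and $\Pr[f\in F]\le2z_f$. The right side of (4) has expectation at most $2\operatorname{val}(z)$.

*Tightness.* On the star with $k$ leaves, assign $1/2$ to every edge and 0 to every non-edge. This is feasible and has value $k/2$. A clustering that places $j$ leaves with the center costs at least $k-j+\binom j2\ge k-1$. The ratio tends to 2 as $k$ grows. $\square$

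### A.7 Proof of Theorem 4.2

We use three uniform thresholds with a constant sum. This device comes from Lovász's rounding of covers in partite hypergraphs (see Aharoni et al., 1996).

Draw $s$ uniformly from $[0,1)$, and set

$$
a=\frac{2s}5,\qquad
b=\begin{cases}(3+2s)/5&\text{if }s<1/2,\\ (1+2s)/5&\text{if }s\ge1/2,\end{cases}\qquad
c=1-a-b .
$$

Then $a$ and $c$ are each uniform on $[0,2/5]$, and $b$ is uniform on $[2/5,4/5]$. Take

$$
F=F_c,\qquad \varphi(e)=\mathbf 1[z_e\ge a]+\mathbf 1[z_e\ge b].
$$

Every edge $\{e,e'\}$ of $\Gamma_F$ satisfies $z_e+z_{e'}\ge1-c=a+b$. If $\varphi(e)=0$, then $z_{e'}>b\ge a$, so $\varphi(e')=2$. Hence $\varphi$ is valid.

Finally, $\mathbb E\,\varphi(e)=\min\{2,\frac52z_e\}$ and $\Pr[f\in F]\le\frac52z_f$. The right side of (4) has expectation at most $\frac52\operatorname{val}(z)$. $\square$

## B Deterministic Pivot Selection

We now prove the deterministic statement of Theorem 3.2. As in Cao and Xu (2026b), we choose the pivot that minimizes the cut cost plus the change in a potential. Our potential is not a sum over individual edges, because it saves one unit on each component of a Tutte–Berge decomposition.

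By the Tutte–Berge formula (Berge, 1958), there is a set $U\subseteq E$ with

$$
\operatorname{match}(\Gamma_F)=|U|+\sum_C\left\lfloor |C|/2\right\rfloor ,
$$

where $C$ ranges over the vertex sets of the components of $\Gamma_F-U$. The blossom algorithm (Edmonds, 1965b) finds such a set in polynomial time. We call the sets $C$ *classes*, and we keep $U$ and the classes fixed throughout the run.

For $X\subseteq V$, let $E(X)$ and $F(X)$ denote the pairs of $E$ and of $F$ inside $X$. Define

$$
\Psi(X)=2|U\cap E(X)|+\sum_C\max\{|C\cap E(X)|-1,\,0\}+w(F(X)).
$$

Since $|C|-1\le2\lfloor|C|/2\rfloor$, the value $\Psi(V)$ is at most (2).

Let $H=(V,E\cup F)$, and fix a block $X$. For any $t\in X$, define $A_t$ and $B_t$ as in Algorithm 1. Let $D_t$ be the set of edges of $H$ between $A_t$ and $B_t$, and put

$$
\operatorname{exc}(t)=|D_t\cap E|+\Psi(A_t)+\Psi(B_t)-\Psi(X).
$$

The deterministic rule selects an eligible pivot that minimizes $\operatorname{exc}(t)$.

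**Lemma B.1.** *For every $X\subseteq V$, we have $\sum_{t\in X}\operatorname{exc}(t)\le0$.*

*Proof.* Say that $t$ *destroys* a class $C$ if $C\cap E(X)$ is nonempty and contained in $D_t$. Let $L_t$ be the number of classes destroyed by $t$.

Consider the split at $t$. The contribution of a class $C$ to the potential drops by at least $|C\cap D_t|$, unless $C$ is destroyed. In that case it drops by $|C\cap D_t|-1$. Each cut edge of $U$ releases two units, and each cut pair of $F$ releases at least one. Therefore

$$
\operatorname{exc}(t)\le L_t-|D_t\cap(U\cup F)| .
$$

It remains to map the pairs $(t,C)$ with $t$ destroying $C$ injectively to the pairs $(v,f)$ with $v\in X$ and $f\in D_v\cap(U\cup F)$.

Fix one representative edge in each nonempty set $C\cap E(X)$. Suppose that $t$ destroys $C$, and write the representative as $uv$ with $u\in A_t$ and $v\in B_t$. Then $tu,uv$ form an open wedge of $H$.

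We claim that $tu\in U\cup F$. Otherwise $tu$ and $uv$ would be adjacent in $\Gamma_F-U$, so $tu$ would belong to $C\cap E(X)$. But $tu\notin D_t$, which contradicts the assumption that $t$ destroys $C$.

Also $tu\in D_v$, since $u\in A_v$ and $t\in B_v$. We may therefore map $(t,C)$ to $(v,tu)$.

This map is injective. Given $(v,tu)$, the node $u$ is the endpoint that lies in $A_v$, the node $t$ is the other endpoint, and $C$ is the class containing $uv$. $\square$

An ineligible node $t$ has $A_t=X$ and $\operatorname{exc}(t)=0$. By Lemma B.1, every block that is not a clique of $H$ therefore has an eligible pivot with $\operatorname{exc}(t)\le0$. Under the deterministic rule, the number of cut edges of $E$ plus the total potential of the blocks never increases.

Each final block $X$ is a clique of $H$, so its internal cost is $w(F(X))\le\Psi(X)$. The total cost is at most $\Psi(V)$, and hence at most (2).

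There are fewer than $|V|$ splits, and each requires $O(|V|)$ evaluations of $\Psi$. The algorithm thus runs in polynomial time, which completes the proof of Theorem 3.2. $\square$
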